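\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\La}{\mathcal L}
\newcommand{\Ma}{\mathcal M}
\newcommand{\Ra}{\mathcal R}
\newcommand{\Ea}{\mathcal E}
\newcommand{\Wa}{\mathcal W}
\newcommand{\Na}{\mathcal N}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\kk}{\mathsf k}
\newcommand{\bb}{\mathfrak b}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dd}{\mathrm d}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{The Exact Range of Wiles' Reciprocity Law for Higher Local Fields}
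\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fl\'orez extended Wiles' formula for the Kummer pairing of a Lubin--Tate group to higher local fields of odd residue characteristic. His theorem applies to universal norms, at a level that grows with the ramification index. We remove the bound on the level altogether, and at each level we find the necessary and sufficient norm condition for the formula to hold with a suitable value of the logarithmic derivative. At the lowest level that value is given by an explicit series, and one further term of rank one gives the pairing for all arguments. We also determine the levels at which every value of the logarithmic derivative can be used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $p$ be an odd prime. The reciprocity laws of Iwasawa \cite{Iw} and Wiles \cite{Wi} express the Kummer pairing of a Lubin--Tate group with logarithm $l$ as a trace,
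\[
(\alpha,x)=\big[\Tr\big(\psi(\alpha)\,l(x)\big)\big](e_n),
\]
where $e_n$ is a torsion point and $\psi(\alpha)$ is a logarithmic derivative. The derivative of a $p$-adic number is defined only modulo an ideal, whereas $l(x)$ has denominators. Over a general field this difficulty has been met in two ways.

The first is to restrict $x$ to a small disc. This gives the formulas of Sen \cite{Sen}, Destrempes \cite{De} and Benois \cite{Be}, and for higher local fields those of Kurihara \cite{Ku} and Fukaya \cite{Fu}. The second is to write $\alpha$ as a norm from a high layer of the torsion tower and to differentiate there. This gives the formulas of Kolyvagin \cite{Ko}, and for higher local fields those of Fl\'orez \cite{F1,F2}. The layer needed grows with the ramification index.

For the one-dimensional division fields themselves, Coleman's power series \cite{Co} select a good value of the derivative of a universal norm, and one can stay at the bottom of the tower (cf.\ de Shalit \cite{dS}). In this paper we show that this can be done over every higher local field of mixed characteristic, however ramified, and we determine exactly when the formula in the main theorem of \cite{F2} holds.

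There are also laws of Kummer's type, which give the whole pairing as a residue. For Lubin--Tate groups they are due to Vostokov \cite{Vo} and, in higher dimension, to Afanas'eva \cite{Af}. They require a power series lifting $x$ together with its Frobenius transform, and do not express the pairing in terms of the element $l(x)$. We use such a formula as a tool. Zinoviev \cite{Zi} took this route to the Artin--Hasse and Iwasawa formulas for cyclotomic higher local fields.

\subsection{Description of the results}\label{results}
Let $K/\Qp$ be a finite extension with ring of integers $C$, uniformizer $\pi$ and residue field $\F_q$. Normalize the valuation by $v(\pi)=1$ and put $\rho=1/(q-1)$. Let $F$ be a Lubin--Tate group for $\pi$, with operations $\oplus,\ominus$ and logarithm $l$, and put $f=[\pi]$. Let $e_m$ be compatible generators of the $\pi^m$-torsion groups $\kappa_m$, and $K_m=K(\kappa_m)$.

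Let $\La\supset K_n$, $n\ge1$, be a $d$-dimensional local field of mixed characteristic with maximal ideal $\mu_\La$. Put $\La_s=\La(\kappa_s)$, and let $r$ be the largest integer with $K_r\subset\La$. If $\Upsilon_\La$ is Kato's reciprocity map, the Kummer pairing $K_d(\La)\times F(\mu_\La)\to\kappa_n$ is
\[
(\alpha,x)_{\La,n}=\Upsilon_\La(\alpha)(w)\ominus w,\qquad [\pi^n]w=x .
\]

Let $\Ma\supset K_m$ be such a field, with local uniformizers $T_1,\dots,T_{d-1},\varpi$, generalized trace $\T_{\Ma/K}$ and different $D(\Ma/K)$. The logarithmic derivative of \cite[\S2]{F2} is
\begin{equation}\label{QL}
QL_m(\{a_1,\dots,a_d\})=\frac{T_1\cdots T_{d-1}}{\pi^m\,l'(e_m)\,\frac{\partial e_m}{\partial\varpi}}\cdot\frac1{a_1\cdots a_d}\,\frac{\partial(a_1,\dots,a_d)}{\partial(T_1,\dots,T_{d-1},\varpi)} .
\end{equation}
It is a class modulo the fractional ideal
\[
\bb_m=\pi^m e_1^{-2}\varpi^{-1}D(\Ma/K)^{-1}.
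\]
We call the elements of this class the \emph{values} of $QL_m(\alpha)$. For $s\ge n$, $\alpha\in K_d(\La_s)$ and a value $\psi\in\La_s$ of $QL_s(\alpha)$, Wiles' formula is the assertion
\begin{equation}\label{Wiles}
\big(N_{\La_s/\La}(\alpha),x\big)_{\La,n}=\big[\T_{\La_s/K}(\psi\,l(x))\big](e_n)\qquad\text{for all }x\in F(\mu_\La).
\end{equation}
It includes the claim that the trace lies in $C$. The main theorem of \cite{F2} proves \eqref{Wiles} when $\alpha$ is a universal norm, that is, a norm from every $\La_{s'}$ with $s'\ge s$, and
\begin{equation}\label{old}
s\ge\max\{r',\ n+r+\log_q e(\La/K_r)\}.
\end{equation}
Here $r'$ is minimal such that $\La\cap\bigcup_mK_m\subset K_{r'}$.

For $s\ge n$ define an integer $j_s$, with $0\le j_s\le r$, by
\begin{equation}\label{js}
\kappa_{j_s}=\kappa_r\cap\big\{[\pi^{s-n}]x\oplus x'\ :\ x,x'\in F(\mu_\La),\ v(x')>2\rho\big\}.
\end{equation}
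Our main result is the following (cf.\ Theorem \ref{main}).

\begin{thmA}
Let $s\ge n$ and $\alpha\in K_d(\La_s)$ be arbitrary.
\begin{enumerate}
\item Formula \eqref{Wiles} holds for some value of $QL_s(\alpha)$ if and only if $\alpha$ is a norm from $\La_{s+j_s}$.
\item It holds for every value of $QL_s(\alpha)$ if and only if $(q-1)q^{s-n}>2\,e(\La/K)$.
\end{enumerate}
\end{thmA}

Thus for universal norms the bound \eqref{old} can be replaced by $s\ge n$, provided the value is well chosen. At $s=n$ the condition is that $\alpha$ be a norm from $\La_{n+r}$. Taking $x=e_r$ shows that no formula of the shape \eqref{Wiles} can hold otherwise, whatever $\psi$ may be. The norm condition disappears once $s\ge n+r+\ord_q e(\La/K_r)$, where $\ord_q N$ is the exponent of the largest power of $q$ dividing $N$ (Corollary \ref{levels}). For example, $s\ge n+r$ suffices if $\La/K_r$ has ramification index prime to $p$.

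The inequality in (2) reads $s>n+r+\log_q e(\La/K_r)-\log_q(q/2)$. So (2), which is the easier part, contains the formula of \cite{F2}, with neither $r'$ nor a norm hypothesis.

The good values come from an explicit formula. In Definition \ref{defQ} we attach to $\alpha\in K_d(\La)$ two convergent series $Q(\alpha)\in\La$ and $c(\alpha)\in C$. The first term of $Q(\alpha)$ is \eqref{QL}, and the others are given by a linear recursion. The result is the following (cf.\ Theorem \ref{complete} and Corollary \ref{Psi}).

\begin{thmB}
Fix $\alpha_*\in K_d(\La)$ that is not a norm from $\La_{r+1}$. Then $c(\alpha_*)$ is a unit. Put
\[
\Psi(\alpha)=Q(\alpha)-\frac{c(\alpha)}{c(\alpha_*)}\,Q(\alpha_*).
\]
For all $\alpha\in K_d(\La)$ and all $x\in F(\mu_\La)$,
\begin{equation}\label{B}
(\alpha,x)_{\La,n}=\big[\T_{\La/K}\big(\Psi(\alpha)\,l(x)\big)\big](e_n)\ \oplus\ \Big[\frac{c(\alpha)}{c(\alpha_*)}\Big](\alpha_*,x)_{\La,n}.
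\end{equation}
If $\alpha$ is a norm from $\La_{n+r}$, the last term vanishes and $\Psi(\alpha)$ is a value of $QL_n(\alpha)$.
\end{thmB}

Applied to $(\La_s,s)$ in place of $(\La,n)$, this gives an explicit good value for every universal norm at every level. In the remaining cases of Theorem A(1), the good value is obtained from $\Psi$ by a finite induction. As in \cite{F2}, the prime $2$ is not treated.

Section \ref{series} constructs $Q$ and $c$. The construction solves an equation for Dwork's operator in series converging on an annulus, in the spirit of Cherbonnier and Colmez \cite{CC}. Section \ref{residue} proves the residue formula in the normalization that we need. Theorem B is proved in Section \ref{iwasawa} and Theorem A in Section \ref{wiles}.

\subsection{Notation}\label{notation}
All statements are invariant under the strict isomorphisms between Lubin--Tate groups for $\pi$, so we take $f(X)=\pi X+X^q$. We write $f^{(k)}=[\pi^k]$. Recall that $l$ is an isometric isomorphism from the points with $v(x)>\rho$ onto the additive group $\{v(y)>\rho\}$, that its kernel is the torsion, and that $l'\in C[[X]]$. Note that $\rho\le1/2$.

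The residue field of $\Ma$ is $\kk=\F((T_1))\cdots((T_{d-1}))$. Let $M_{(0)}/K$ be unramified with residue field $\F$ and Frobenius $\sigma$, and fix an integral $\xi\in M_{(0)}$ of trace $1$. The field $\Ma$ is totally ramified over $\Ma_{(0)}=M_{(0)}\{\{T_1\}\}\cdots\{\{T_{d-1}\}\}$. If $E$ is the Eisenstein polynomial of $\varpi$, then $E'(\varpi)$ generates $D(\Ma/K)$. The map $\T_{\Ma/K}$ is $\Tr_{\Ma/\Ma_{(0)}}$, followed by the constant term, followed by $\Tr_{M_{(0)}/K}$. Hence for $y\in\Ma$
\begin{equation}\label{dualb}
\T_{\Ma/K}(\bb_m\,y)\subset\pi^mC\iff v(y)>2\rho .
\end{equation}
The local uniformizers of $\La_s$ need not be related to those of $\La$.

We use the following facts from class field theory (cf.\ \cite{Ka} and \cite[\S2]{F1}). An element $\alpha$ acts trivially on a finite abelian extension exactly when it is a norm from that extension. The symbol $\{T_1,\dots,T_{d-1},\varpi\}$ acts on $\Ma K^{\mathrm{ur}}$ as the Frobenius. Finally,
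\begin{equation}\label{funct}
(N_{\La_s/\La}\alpha,x)_{\La,n}=(\alpha,[\pi^{s-n}]x)_{\La_s,s}.
\end{equation}

\section{Series on an annulus and logarithmic derivatives}\label{series}

We fix $\Ma\supset K_m$, $m\ge1$, and its local uniformizers, and put $e=e(\Ma/K)$.

\subsection{The operators $\phi$, $U$ and $G$}
Let $B_0$ be the ring of integers of the field $W(\F)[1/p]\{\{T_1\}\}\cdots\{\{T_{d-1}\}\}$, so that $B=B_0\otimes_{W(\F_q)}C$ is that of $\Ma_{(0)}$. Put $S_0=B_0[[X]]$ and $S=B[[X]]$. Both map onto $\mathcal O_\Ma$ by $X\mapsto\varpi$. We set $T_d=X$. For a series $b=\sum_{i\in\Z^d}b_iT^i$ with $b_i\in M_{(0)}$ define
\[
\phi b=\sum\sigma(b_i)T^{qi},\qquad Ub=\sum\sigma^{-1}(b_{qi})T^i,\qquad\langle b\rangle=\Tr_{M_{(0)}/K}(b_0).
\]
With $D_j=T_j\,\partial/\partial T_j$ we have
\begin{gather*}
U(\phi(a)b)=a\,Ub,\qquad \langle\phi b\rangle=\langle Ub\rangle=\langle b\rangle,\\
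D_j\phi=q\phi D_j,\qquad UD_j=qD_jU,\qquad\langle D_jb\rangle=0 .
\end{gather*}
Differential forms are written in the basis $\dlog T_j$, so that $\dd b=\sum_j D_jb\,\dlog T_j$. A form of degree $d$ is identified with its coefficient.

For $\epsilon>0$ let $\Ra_\epsilon$ be the completion of $\Ma_{(0)}[X,X^{-1}]$ for the Gauss valuation $v_\epsilon$ with $v_\epsilon(X)=\epsilon$. The map $\phi:\Ra_{q\epsilon}\to\Ra_\epsilon$ preserves valuations. The maps $U:\Ra_\epsilon\to\Ra_{q\epsilon}$ and $\langle\ \rangle:\Ra_\epsilon\to K$ do not decrease them.

Since $2\rho\le1$, we may fix $\epsilon$ with $1/(qe)<\epsilon<1/e$, close enough to $1/(qe)$ that
\[
\theta:=qe\epsilon\rho\qquad\text{satisfies}\qquad 2\theta<1+\epsilon .
\]
Then $\rho<\theta<q\rho$ and $\theta<1$. Moreover
\begin{equation}\label{delta}
\delta:=m+\epsilon-\theta\qquad\text{satisfies}\qquad\delta-\theta>m-1 .
\end{equation}
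Our congruences will come from \eqref{delta}, because an element of $K$ of valuation $>m-1$ lies in $\pi^mC$. The elements of $\Ra=\Ra_\epsilon\cap\Ra_{q\epsilon}$ can be evaluated at $\varpi$. Inside $\langle\ \rangle$, quotients are expanded in $\Ra_\epsilon$ unless a subscript indicates another ring.

Call an exponent $i\ne0$ positive or negative according to the sign of its last nonzero entry. Write accordingly $b=b_-+b_\circ+b_+$, with $b_\circ$ constant, and put
\[
Gb=\sum_{k\ge1}U^kb_--\sum_{k\ge0}\phi^kb_++\sum_{k=1}^{[\F:\F_q]}\Big(1-\sum_{i=0}^{k-1}U^i\xi\Big)U^kb_\circ .
\]

\begin{lemma}\label{G}
For $b\in\Ra_\epsilon$ we have $Gb\in\Ra$, both $v_\epsilon(Gb)$ and $v_{q\epsilon}(Gb)$ are at least $v_\epsilon(b)$, and
\[
(1-U)Gb=Ub-\langle b\rangle\xi .
\]
\end{lemma}
\begin{proof}
The series $U^kb_-$, $k\ge1$, has no positive powers of $X$ and has $v_{q^k\epsilon}\ge v_\epsilon(b)$. The series $\phi^kb_+$ has no negative powers of $X$ and has $v_{\epsilon/q^k}\ge v_\epsilon(b)$. This gives the estimates, and the convergence in $\Ra$ of the terms that involve $X$. The coefficient of $X^0$ is, modulo any power of $\pi$, an iterated Laurent series. A power of $U$ kills its negative part, and the sum of the $\phi^k$ on its positive part converges coefficientwise to an iterated Laurent series. The identity follows by telescoping the three sums.
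\end{proof}

These operators also act on $\kk$, where $\wp=\phi-1$ is the map $y\mapsto y^q-y$.

\begin{lemma}\label{AS}
Every $y\in\kk$ is congruent modulo $\wp\kk$ to an element $y'+c\xi$ with $c\in\F_q$, $y'=y'_-$ and $Uy'=0$.
\end{lemma}
\begin{proof}
We have $y_+=-\wp\sum_k\phi^ky_+$ and $\F=\wp\F+\F_q\xi$. Also $y_-\equiv(y_--\phi Uy_-)+Uy_-$, and $U$ kills the first summand. Iterate until $U^ky_-=0$.
\end{proof}

\subsection{The series $t$}
For $\tilde x\in F(XS)$ put
\[
\ell(\tilde x)=l(\tilde x)-\pi^{-1}\phi\,l(\tilde x)=\pi^{-1}l\big(f(\tilde x)\ominus\phi\tilde x\big).
\]
Since $f(\tilde x)\equiv\phi\tilde x\pmod\pi$, this series lies in $XS$, and it has the same lowest term in $X$ as $\tilde x$. So $\ell:F(XS)\to XS$ is an isomorphism of $C$-modules. Its inverse, the Artin--Hasse map $\Ea$, satisfies $l(\Ea(h))=\sum_{k\ge0}\pi^{-k}\phi^kh$. The integrality of $\ell$ also shows that in the logarithm of any Lubin--Tate group for $\pi$ the coefficient of $X^k$ has valuation at least $-\ord_qk$.

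Choose $z\in X^{e(\Ma/K_m)}S^\times$ with $z(\varpi)=e_m$, and put
\[
t=\pi^ml(z),\qquad \Wa(b)=\T_{\Ma/K}\Big(\frac{b(\varpi)}{\varpi\,t'(\varpi)}\Big)\quad(b\in\Ra),
\]
where $t'=\partial t/\partial X$.

\begin{lemma}\label{t}
\begin{enumerate}
\item For $0\le i\le m$, the series $\pi^il(z)$ is a unit of valuation $\theta$ in $\Ra_{q^{m-i}\epsilon}$.
\item The element $t'(\varpi)$ generates $e_1D(\Ma/K)$, and $\Wa(b)=\langle b/t\rangle_\epsilon-\langle b/t\rangle_{q\epsilon}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $l(z)=z\prod_{j\ge1}\big(1+f^{(j-1)}(z)^{q-1}/\pi\big)$ and $v_{q^{m-i}\epsilon}(z)=\theta/q^i$. As $\rho<\theta<q\rho$, the $j$th factor is dominated by $z^{q^{j-1}(q-1)}/\pi$ if $j\le i$, and by $1$ if $j>i$. This proves (1). It also shows that the product of the factors with $j\ne m$ is a unit of $\Ra$.

The series $\pi+f^{(m-1)}(z)^{q-1}$ has Weierstrass degree $e$ and vanishes at $\varpi$, so it lies in $ES^\times$. Hence $t\in E\Ra^\times$, and $t'(\varpi)=(f^{(m)}(z))'(\varpi)$ is a unit times $e_1E'(\varpi)$. It remains to see that
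\[
\langle b/E\rangle_\epsilon-\langle b/E\rangle_{q\epsilon}=\T_{\Ma/K}\big(b(\varpi)/(\varpi E'(\varpi))\big).
\]
This follows by partial fractions. Indeed, for a root $\varpi_k$ of $E$, the coefficients of $X^0$ in the two expansions of $X^i/(X-\varpi_k)$ differ by $\varpi_k^{i-1}$.
\end{proof}

In particular $v_\epsilon(t)=\theta$ and $v_\epsilon(\phi t)=v_{q\epsilon}(t)=1+\theta$. Put
\[
\eta=\frac{\phi t}{\pi t}-1=-\frac{\ell(z)}{l(z)}\in\Ra_\epsilon,\qquad\text{so that}\qquad v_\epsilon(\eta)\ge\delta .
\]
Let $\tilde x\in F(XS)$, $y=l(\tilde x)$ and $\omega\in\Ra$. In Lemma \ref{t}(2), substitute $y=\ell(\tilde x)+\phi y/\pi$ in the first term and apply $\phi$ inside the second. We get the identity
\begin{equation}\label{key}
\Wa(y\omega)=\big\langle\ell(\tilde x)\,\omega/t\big\rangle+\big\langle\phi(y/t)\,(\omega-\phi\omega+\eta\omega)\big\rangle .
\end{equation}

\begin{lemma}\label{vanish}
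Let $h\in XS$. Then $\langle h/t\rangle\in C$. If $U^jh\in\pi^jS$ for $1\le j\le m$, then $\langle h/t\rangle\in\pi^mC$.
\end{lemma}
\begin{proof}
Put $t_i=\pi^il(z)$ and $\Lambda_i(h)=\langle h/t_i\rangle_{q^{m-i}\epsilon}$. This lies in $C$ because $\theta<1$. For every $h\in XS$ the element
\[
\Lambda_i(h)-\Lambda_{i-1}(Uh)=-\big\langle\pi^i h\,\ell(z)/(t_i\,\phi t_{i-1})\big\rangle_{q^{m-i}\epsilon}
\]
has valuation at least $i+\epsilon-2\theta>i-1$, and so lies in $\pi^iC$. Now use
\[
\Lambda_m(h)=\sum_{j=0}^{m-1}(\Lambda_{m-j}-\Lambda_{m-j-1}U)(U^jh)+\Lambda_0(U^mh).\qedhere
\]
\end{proof}

\subsection{The lift $Q$ of $QL_m$}\label{lift}
Every symbol in $K_d(\Ma)$ has the form $\alpha=\{a_1(\varpi),\dots,a_d(\varpi)\}$ with $a_i\in S_0[1/X]^\times$. Put $\lambda_i=q^{-1}\log(a_i^q/\phi a_i)\in(p/q)S_0$, and
\[
\omega=\dlog a_1\wedge\dots\wedge\dlog a_d,\qquad
\nu_i=(-1)^{i-1}\lambda_i\bigwedge_{j<i}\frac{\dlog\phi a_j}{q}\wedge\bigwedge_{j>i}\dlog a_j .
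\]
Then $\omega\in S_0$, and $\nu=\sum\nu_i$ has coefficients in $(p/q)S_0$. Since $\dd\lambda_i=\dlog a_i-q^{-1}\dlog\phi a_i$, we have $\dd\nu=\omega-\phi\omega$. The element $\omega(\varpi)/(\varpi t'(\varpi))$ is the expression \eqref{QL}, computed from the lifts $a_i$ and $z$. So it is a value of $QL_m(\alpha)$.

\begin{defin}\label{defQ}
Put $\omega_0=\omega$ and $b_0=\eta\omega+\dlog\phi t\wedge\nu$. For $j\ge1$ put
\[
\omega_j=Gb_{j-1},\qquad b_j=\eta\,\omega_j .
\]
Define
\[
Q(\alpha)=\frac1{\varpi\,t'(\varpi)}\sum_{j\ge0}\omega_j(\varpi),\qquad c(\alpha)=-\frac1{\pi^m}\sum_{j\ge0}\langle b_j\rangle .
\]
For a sum of symbols, add these expressions.
\end{defin}

These elements depend on the presentation of $\alpha$ and on the lifts. Any choice is allowed. They do not depend on $\epsilon$.

The coefficients of $\dd\phi t$ lie in $q\pi^mXS$, so $v_\epsilon(b_0)\ge\delta$. By Lemma \ref{G},
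\begin{equation}\label{est}
v_\epsilon(\omega_j)\ge j\delta,\qquad v_{q\epsilon}(\omega_j)\ge j\delta,\qquad v_\epsilon(b_j)\ge(j+1)\delta .
\end{equation}
Hence both series converge, $c(\alpha)\in C$ and $Q(\alpha)\in(\varpi e_1D(\Ma/K))^{-1}$. Letting $\epsilon$ tend to $1/(qe)$ gives $v(\omega_j(\varpi))\ge m-\rho$ for $j\ge1$. So the terms with $j\ge1$ lie in $\bb_m$, and $Q(\alpha)$ is a value of $QL_m(\alpha)$.

\section{Residue formulas}\label{residue}

The two propositions of this section are versions of the formulas of \cite{Vo,Af}, and the proofs follow Vostokov's method. We claim no novelty for them.

\subsection{The symbol of the local uniformizers}

\begin{prop}\label{AH}
Let $\beta=\{T_1,\dots,T_{d-1},\varpi\}$. For all $\tilde x\in F(XS)$,
\[
(\beta,\tilde x(\varpi))_{\Ma,m}=\big[\langle\ell(\tilde x)/t\rangle\big](e_m).
\]
\end{prop}
\begin{proof}
\emph{Step 1: the right side depends only on $\tilde x(\varpi)$.}
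If $\tilde x(\varpi)=0$, then $\tilde x\in XES$, so $y=l(\tilde x)$ has $v_{q\epsilon}(y)>1$. By \eqref{key} with $\omega=1$, the element $\langle\ell(\tilde x)/t\rangle=-\langle\phi(y/t)\eta\rangle$ has valuation $>\delta-\theta$. Hence $\langle\ell(\tilde x)/t\rangle$ defines a $C$-linear map $\Lambda:F(\mu_\Ma)\to C/\pi^m$.

\emph{Step 2: elements killed by both sides.}
Let $g=X^q+\pi P$ with $P\in X+X^2C[X]$ and $\deg P<q$, and let $l_g$ be the logarithm of its Lubin--Tate group. Let
\[
\mm=\phi^m(b)^{q^m}T^i,\qquad b\in B_0^\times,\quad i\in\Z^d\setminus p\Z^d,\quad i_d>0 .
\]
Put $\tilde x=(l^{-1}\circ l_g)(\mm)\in F(XS)$ and $x_{g,\mm}=\tilde x(\varpi)$.

The algebra $\Ma[Y]/(g^{(m)}(Y)-\mm(\varpi))$ is a product of copies of the field generated by a $\pi^m$-division point of $x_{g,\mm}$. The norm of $Y$ is $\mm(\varpi)$, because $g^{(m)}$ is monic of odd degree. So every symbol with an entry $\mm(\varpi)$ pairs trivially with $x_{g,\mm}$. Choose $k$ with $p\nmid i_k$ and replace the $k$th entry of $\beta$ by $\mm(\varpi)$. Up to $2$-torsion and multiples of $q^m$, the result is $i_k\beta$. Therefore $(\beta,x_{g,\mm})_{\Ma,m}=0$.

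Write $l_g(X)-l_g(X^q)/\pi=\sum c_kX^k$. Since $\phi\mm\equiv\mm^q\pmod{\pi^{m+1}}$, we have $\ell(\tilde x)\equiv\sum c_k\mm^k\pmod{\pi^m}$. For $j\le m$ we have $U^j(\mm^k)=0$ unless $q^j\mid k$, and in that case $\pi^j\mid c_k$ by Lemma \ref{binom} below. Lemma \ref{vanish} gives $\Lambda(x_{g,\mm})=0$.

\emph{Step 3: these elements span a subspace of codimension at most one in $F(\mu_\Ma)/[\pi]$.}
Let $\Na$ be the $C$-module generated by the $x_{g,\mm}$ and $[\pi]F(\mu_\Ma)$. Let $V_j\subset\kk$ be the image of $\Na\cap\mu_\Ma^j$ in $\mu_\Ma^j/\mu_\Ma^{j+1}=\kk\varpi^j$.

The element $x_{f,\mm}$ is $\mm(\varpi)$. If $1<p^a<q$ and $g=f+\pi X^{p^a}$, then $l_g-l$ begins with $(1-\pi^{p^a-1})^{-1}X^{p^a}$. So $x_{g,\mm}\ominus x_{f,\mm}$ has leading term $\mm(\varpi)^{p^a}$. An element of $\kk X^j$ killed by $U$ is a finite sum of terms $c^{q^{2m+1}}T^i$ with $c\in\kk^\times$ and $i\notin q\Z^d$. Each of these is the reduction of some $\mm^{p^a}$ with $1\le p^a<q$. Hence $V_j$ contains every $b$ with $U(bX^j)=0$.

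Put $j_0=qe\rho$. If $j<j_0$ and $q\mid j$, then $f(b\varpi^{j/q})$ has leading term $b^q\varpi^j$. Thus $V_j=\kk$ for all $j<j_0$. Also $F(\mu_\Ma^{j_0+1})\subset[\pi]F(\mu_\Ma)$. Finally $f(e_1Y)=e_1^q(Y^q-Y)$, so $V_{j_0}\supset c^q(\ker U+\wp\kk)$ for some $c\in\kk^\times$. By Lemma \ref{AS} this has codimension at most one over $\F_q$.

\emph{Step 4: a primary element.}
It now suffices to find $x_*$ with $\Lambda(x_*)=1$ and $(\beta,x_*)_{\Ma,m}=e_m$. Indeed, such an $x_*$ is not in $\Na$, so together with the $x_{g,\mm}$ it generates $F(\mu_\Ma)$ modulo $[\pi]$, and hence modulo $[\pi^m]$.

Put $Z=f^{(m)}(z)$, so that $t=l(Z)$, and let $x_*=\Ea(\xi Z)(\varpi)$. As $v_\epsilon(Z)=\theta>\rho$, the quotient $Z/l(Z)$ is a power series in $X$ with constant term $1$. So $\Lambda(x_*)=\langle\xi\rangle=1$.

Extend the coefficients from $M_{(0)}$ to the completion of $K^{\mathrm{ur}}$, and choose there an integral $a$ with $\sigma a-a=\xi$. Put $w=\Ea(\sigma(a)\ell(z))$. From $(1-\phi/\pi)(at)=\pi^m\sigma(a)\ell(z)-\xi t$ we obtain
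\[
y':=l\big(\Ea(\xi Z)\ominus[\pi^m]w\big)=-at-\sum_{k\ge0}\pi^{-k}\sigma^k(\xi)\big(l(\phi^kZ)-\phi^kZ\big).
\]
We have $v(l(Y)-Y)\ge qv(Y)-1$ when $v(Y)\ge\rho$. Since $v_{1/e}(\phi^kz)=q^kv(e_m)$, we have $v_{1/e}(\phi^kZ)\ge k+1+\rho$. Since $\phi^kz\equiv f^{(k)}(z)\pmod\pi$, we have $\phi^kZ\equiv f^{(m+k)}(z)\pmod{\pi^{m+1}}$, and so $v((\phi^kZ)(\varpi))\ge m+1$.

It follows that $v_{1/e}(y')>\rho$. As $t(\varpi)=0$, it also follows that $y'(\varpi)$ lies in $\Ma$ and has valuation at least $m+1+\rho$. Hence $x_*=[\pi^m](w(\varpi)\oplus w')$ with $w'\in F(\mu_\Ma)$. The Frobenius of $\Ma K^{\mathrm{ur}}/\Ma$ sends $a$ to $a+1$, and so sends $w$ to $w\oplus z$. Therefore $(\beta,x_*)_{\Ma,m}=z(\varpi)=e_m$.
\end{proof}

\begin{lemma}\label{binom}
In the notation of Step 2, $v(c_k)\ge\ord_qk$.
\end{lemma}
\begin{proof}
We know that $c_k\in C$. Write $l_g=\sum l_kX^k$ and compare the coefficients of $X^{qi}$ in $\pi l_g(X)=l_g(X^q+\pi P)$. The monomials of $P^h$ have degrees between $h$ and $(q-1)h$. So $\pi c_{qi}$ is a $C$-linear combination of terms $l_k\binom kh\pi^h$ with $k-h<i<k$. In particular $h\ge2$.

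Put $a=\ord_qk$, $a'=\ord_qi$, $b=\lfloor\log_qh\rfloor$ and $b'=\min(a,a')$. For $b<c\le\max(a,a')$ the interval $(k-h,k]$ contains a multiple of $q^c$, while $[1,h]$ does not. Legendre's formula gives $v\big(\binom kh\big)\ge\max(a,a')-b$. As $v(l_k)\ge-a$, the term has valuation at least $h+a'-b-b'$. Now $q^b\le h$ and $q^{b'}\le k-i<h$. Since $q\ge3$, these imply $h\ge b+b'+2$. Hence $v(c_{qi})\ge a'+1$.
\end{proof}

\subsection{Arbitrary symbols}
Let $\alpha,\omega,\nu$ be as in Section \ref{lift}. Let $\tilde x\in F(XS)$ and $y=l(\tilde x)$, and put
\[
\Phi=\ell(\tilde x)\,\omega-\pi^{-1}\dd\phi y\wedge\nu=y\omega-\pi^{-1}\phi(y\omega)-\pi^{-1}\dd(\phi(y)\,\nu).
\]
Since $D_jy\in XS$, both terms of the first expression lie in $XS$.

\begin{prop}\label{res}
We have $(\alpha,\tilde x(\varpi))_{\Ma,m}=[\langle\Phi/t\rangle](e_m)$.
\end{prop}
\begin{proof}
Both sides are multilinear in $a_1,\dots,a_d$. The group $S_0[1/X]^\times$ is generated by $T_1,\dots,T_d$ and the group $V$ of those units of $S_0$ whose image in $\kk$ has leading exponent $0$. If some $T_k$ occurs twice among the $a_i$, then $\Phi=0$ and $\alpha$ is $2$-torsion, so both sides vanish. By multilinearity it therefore suffices to treat the case where $(a_i)$ is a permutation of $(u_1T_1,\dots,u_dT_d)$ with $u_i\in V$.

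The substitution $\gamma:T_i\mapsto u_iT_i$ is a continuous automorphism of the ring of iterated Laurent series over $W(\F)/p^N$, and it preserves the residue of $d$-forms \cite[Proposition 5.3, Corollary 5.4, Theorem 6.8]{GO}. In the limit it gives an automorphism of $S_0$ that preserves $XS_0$. So it extends to an isometry of $\Ra_\epsilon$, and $\langle\gamma(b)\,\omega\rangle=\pm\langle b\rangle$, with the sign of the permutation. Put $\phi'=\gamma\phi\gamma^{-1}$, so that $\phi'a_i=a_i^q$. Proposition \ref{AH}, for the local uniformizers $(u_iT_i)(\varpi)$ and the lifts $\gamma^{-1}z$ and $\gamma^{-1}\tilde x$, gives
\[
(\alpha,\tilde x(\varpi))_{\Ma,m}=[\langle\Phi'/t\rangle](e_m),\qquad\Phi'=(y-\pi^{-1}\phi'y)\,\omega\in XS .
\]

It remains to compare $\Phi'$ with $\Phi$. Let $D'_1,\dots,D'_d$ be the derivations dual to the $\dlog a_i$. For $\tau=(\tau_1,\dots,\tau_d)$ put
\[
Y(\tau)=\frac1\pi\sum_{k\in\mathbb N^d}\phi'(D'^ky)\prod_i\frac{(-q\lambda_i\tau_i)^{k_i}}{k_i!},\qquad
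\omega(\tau)=\bigwedge_i(\dlog a_i-\tau_i\,\dd\lambda_i).
\]
Then $Y(0)=\phi'y/\pi$. Also $Y(1,\dots,1)=\phi y/\pi$: the Taylor series defines an endomorphism of $S_0$ that agrees with $\phi$ modulo $p$ and on the $p$-basis $a_1,\dots,a_d$, and hence equals $\phi$.

Go from $0$ to $(1,\dots,1)$ by raising $\tau_1,\dots,\tau_d$ in turn. The chain rule gives series $Y_j$ with $\dd Y=\sum_jY_j(\dlog a_j-\tau_j\dd\lambda_j)$ and $\partial Y/\partial\tau_j=-\lambda_jY_j$. On the $i$th edge we therefore have $\partial(Y\omega(\tau))/\partial\tau_i=-\dd(Y\nu_i)$. Let $\overline Y_i$ be the formal integral of $Y$ over this edge. Summing over the edges, we find
\[
\Phi'-\Phi=\dd\Big(\sum_i(\pi^{-1}\phi y-\overline Y_i)\,\nu_i\Big).
\]
We have $q\lambda_i\in pS$, and $D'^ky\in S$ for $k\ne0$. As $p$ is odd, $p^k/(k+1)!$ lies in $p\Z_p$ for $k\ge1$ and tends to $0$. So $\pi^{-1}\phi y-\overline Y_i\in(p/\pi)S$, and the form in parentheses has coefficients in $(p^2/\pi q)S$. Hence $U^j(\Phi'-\Phi)\in q^{j-1}p^2\pi^{-1}S\subset\pi^jS$ for $j\ge1$, and Lemma \ref{vanish} finishes the proof.
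\end{proof}

\section{Generalized Iwasawa formulas}\label{iwasawa}

\subsection{The error in Iwasawa's formula}
We keep the notation of Proposition \ref{res}.

\begin{prop}\label{error}
We have $\langle\Phi/t\rangle\equiv\Wa(y\omega)-\langle\phi(y/t)\,b_0\rangle\pmod{\pi^mC}$.
\end{prop}
\begin{proof}
The difference $1/t-\pi/\phi t=\pi\eta/\phi t$ has valuation at least $\delta-\theta$, and $\pi^{-1}\dd\phi y\wedge\nu\in S$. By \eqref{delta},
\[
\langle\Phi/t\rangle\equiv\langle\ell(\tilde x)\omega/t\rangle-\langle\dd\phi y\wedge\nu/\phi t\rangle\pmod{\pi^mC}.
\]
Since $\langle\dd(\phi(y/t)\,\nu)\rangle=0$ and $\dd\nu=\omega-\phi\omega$, the right side equals
\[
\langle\ell(\tilde x)\omega/t\rangle+\big\langle\phi(y/t)\,(\omega-\phi\omega-\dlog\phi t\wedge\nu)\big\rangle .
\]
Compare this with \eqref{key}.
\end{proof}

The first consequence is a law of Sen's type. For the field $K_m\{\{T_1\}\}\cdots\{\{T_{d-1}\}\}$ it is contained in \cite[Theorem 5.5.1]{F2}.

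\begin{coro}\label{Sen}
Let $\alpha\in K_d(\Ma)$, and let $x\in\Ma$ with $v(x)>2\rho$. For every value $\psi$ of $QL_m(\alpha)$,
\[
(\alpha,x)_{\Ma,m}=\big[\T_{\Ma/K}(\psi\,l(x))\big](e_m).
\]
\end{coro}
\begin{proof}
By \eqref{dualb} it is enough to treat one value, and we may assume that $\alpha$ is a symbol. Lift $x$ to $\tilde x\in X^{ev(x)}S$. Then $v_{q\epsilon}(y)>2\theta$. So $\langle\phi(y/t)b_0\rangle$ has valuation greater than $2\theta-(1+\theta)+\delta>m-1$. Apply Propositions \ref{res} and \ref{error}.
\end{proof}

\subsection{The formula for all arguments}
For general $x$ the error term is not small. The recursion of Definition \ref{defQ} absorbs it into the logarithmic derivative, except for a part of rank one.

\begin{thm}\label{complete}
For all $\alpha\in K_d(\Ma)$, all $x\in F(\mu_\Ma)$ and every lift $\tilde x\in F(XS)$ of $x$,
\[
(\alpha,x)_{\Ma,m}=\Big[\T_{\Ma/K}\big(Q(\alpha)\,l(x)\big)+c(\alpha)\,\Theta(\tilde x)\Big](e_m),
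\]
where $\Theta(\tilde x)=\langle\xi\,l(\tilde x)/l(z)\rangle_{q\epsilon}\in K$ does not depend on $\alpha$. In particular
\[
(\alpha,e_m)_{\Ma,m}=[c(\alpha)](e_m).
\]
\end{thm}
\begin{proof}
We may assume that $\alpha$ is a symbol. Put $R_j=\langle\phi(y/t)\,b_j\rangle=\langle(y/t)\,Ub_j\rangle_{q\epsilon}$. Apply \eqref{key} to $\omega_{j+1}=Gb_j$. The first term on its right side lies in $\pi^mC$, by \eqref{est} and \eqref{delta}. Hence, modulo $\pi^mC$ and by Lemma \ref{G},
\begin{align*}
\Wa(y\omega_{j+1})&\equiv\big\langle(y/t)\,(U-1)Gb_j\big\rangle_{q\epsilon}+R_{j+1}\\
&=-R_j+\pi^{-m}\langle b_j\rangle\,\Theta(\tilde x)+R_{j+1}.
\end{align*}
Starting from Proposition \ref{error}, we obtain for every $J\ge0$
\begin{equation}\label{partial}
\langle\Phi/t\rangle\equiv\sum_{j\le J}\Wa(y\omega_j)-\pi^{-m}\sum_{j<J}\langle b_j\rangle\,\Theta(\tilde x)-R_J\pmod{\pi^mC}.
\end{equation}
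By \eqref{est}, $R_J$ tends to $0$, and the formula follows from Proposition \ref{res}. For the last assertion take $\tilde x=z$, so that $l(x)=0$ and $\Theta(\tilde x)=1$.
\end{proof}

\begin{remark}\normalfont
Only finitely many terms are needed. Since $v_{q\epsilon}(y)>-\log_qe$, the term $R_J$ in \eqref{partial} can be dropped once $(J+1)(m-\rho)\ge m+\rho+\log_qe$. So the ramification index, which governs the level in \eqref{old}, now governs only the number of terms.
\end{remark}

Now take $\Ma=\La$ and $m=r$. Since $\La_{r+1}\ne\La$, some $\alpha_*\in K_d(\La)$ is not a norm from $\La_{r+1}$.

\begin{coro}\label{Psi}
The element $c(\alpha_*)$ is a unit, and \eqref{B} holds for all $\alpha\in K_d(\La)$ and $x\in F(\mu_\La)$. If $\alpha$ is a norm from $\La_{n+r}$, then $\Psi(\alpha)$ is a value of $QL_n(\alpha)$, and
\[
(\alpha,x)_{\La,n}=\big[\T_{\La/K}(\Psi(\alpha)\,l(x))\big](e_n)\qquad\text{for all }x\in F(\mu_\La).
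\]
\end{coro}
\begin{proof}
For $1\le k\le r$, Theorem \ref{complete} gives $[c(\alpha)](e_k)=\Upsilon_\La(\alpha)(e_{r+k})\ominus e_{r+k}$. So $\pi^k\mid c(\alpha)$ if and only if $\alpha$ is a norm from $\La_{r+k}$. In particular $c(\alpha_*)$ is a unit.

Subtract $c(\alpha)/c(\alpha_*)$ times the formula of Theorem \ref{complete} for $\alpha_*$ from the formula for $\alpha$. The terms $\Theta(\tilde x)$ cancel, and applying $[\pi^{r-n}]$ gives \eqref{B}.

If $\alpha$ is a norm from $\La_{n+r}$, then $\pi^n\mid c(\alpha)$, so the last term of \eqref{B} vanishes. Every value of $QL_r(\alpha)$ is a value of $QL_n(\alpha)$, because $t=\pi^nl(f^{(r-n)}(z))$ and $\bb_r\subset\bb_n$. Since $\pi^nQ(\alpha_*)\in\bb_n$, the element $\Psi(\alpha)$ is a value of $QL_n(\alpha)$.
\end{proof}

\section{Generalized Wiles formulas}\label{wiles}

\subsection{The main theorem}
Put $\mathfrak T=l(F(\mu_\La))$. For $A\subset\La$ put $A^\perp=\{\psi\in\La:\T_{\La/K}(\psi A)\subset C\}$.

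For $w\in\La_s$ let $w^\flat\in\La$ be the element such that $\T_{\La_s/K}(wy)=\T_{\La/K}(w^\flat y)$ for all $y\in\La$. If $\La_s$ and $\La$ share the uniformizers $T_1,\dots,T_{d-1}$, as in \cite{F2}, then $w^\flat=\Tr_{\La_s/\La}(w)$. In general $w^\flat$ exists because the left side is continuous in $y$ for the Parshin topology \cite{Zh}, and every continuous $K$-linear form on $\La$ is $y\mapsto\T_{\La/K}(\psi y)$ for a unique $\psi$ \cite[\S\S6--7]{Ca}. The map $w\mapsto w^\flat$ is $\La$-linear.

\begin{thm}\label{main}
Let $s\ge n$ and $\alpha\in K_d(\La_s)$.
\begin{enumerate}
\item Some value of $QL_s(\alpha)$ satisfies \eqref{Wiles} if and only if $\alpha\in N_{\La_{s+j_s}/\La_s}K_d(\La_{s+j_s})$.
\item All values of $QL_s(\alpha)$ satisfy \eqref{Wiles} if and only if $(q-1)q^{s-n}>2e(\La/K)$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $k=s-n$, $j=j_s$, $e=e(\La/K)$ and $I=\{y\in\La:v(y)+k>2\rho\}$. By \eqref{dualb},
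\begin{equation}\label{I}
I=\{y\in\La:\T_{\La_s/K}(\bb_sy)\subset\pi^nC\}.
\end{equation}
So the fractional ideal $\bb_s^\flat$ of $\La$ equals $\pi^nI^\perp$.

(1) Let $x\in F(\mu_\La)$ satisfy $l(x)\in I$. There is a unique $x'$ with $v(x')>2\rho$ and $l(x')=\pi^kl(x)$, and $\zeta=[\pi^k]x\ominus x'$ is a torsion point. By \eqref{js}, the points $\zeta$ obtained in this way are exactly those of $\kappa_j$. For any value $\psi$ of $QL_s(\alpha)$, formula \eqref{funct} and Corollary \ref{Sen} give
\[
(N_{\La_s/\La}\alpha,x)_{\La,n}=\big[\pi^k\,\T_{\La_s/K}(\psi\,l(x))\big](e_s)\oplus(\alpha,\zeta)_{\La_s,s}.
\]
If the last term vanishes, the trace lies in $C$, since the left side lies in $\kappa_n$. Hence $\psi$ satisfies \eqref{Wiles} for all $x$ with $l(x)\in I$ if and only if $\alpha$ pairs trivially with $\kappa_j$. This says that $\alpha$ is a norm from $\La_{s+j}$. The condition is therefore necessary.

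Conversely, assume the condition, and fix a value $\psi$. We have $j\ge r-k$, because $[\pi^k]e_r\in\kappa_j$. So $\beta=N_{\La_s/\La}\alpha$ is a norm from $\La_{n+r}$, and Corollary \ref{Psi} applies to it. By the previous paragraph,
\[
\Psi(\beta)-\psi^\flat\in\pi^n(I\cap\mathfrak T)^\perp .
\]
By Proposition \ref{duality} below, this module equals $\bb_s^\flat+\pi^n\mathfrak T^\perp$. Choose $b\in\bb_s$ with $\Psi(\beta)-(\psi+b)^\flat\in\pi^n\mathfrak T^\perp$. Then the value $\psi+b$ satisfies \eqref{Wiles}.

(2) Suppose that $q^k/e>2\rho$. Since $v(f(x))\ge\min(qv(x),1+v(x))$ and $2\rho\le1$, we have $v([\pi^k]x)>2\rho$ for all $x\in F(\mu_\La)$. So \eqref{funct} and Corollary \ref{Sen} give \eqref{Wiles} for every value.

Suppose that $q^k/e\le2\rho$. The least $i\ge1$ with $q^ki/e>\rho$ then satisfies $q^ki/e\le2\rho$. Take $x$ with $v(x)=i/e$. As $2\rho/q<\rho$, we have $v([\pi^k]x)=q^ki/e$. This exceeds $\rho$, so it equals $v(l(x))+k$. Thus $l(x)\notin I$, and by \eqref{I} the values cannot all satisfy \eqref{Wiles}.
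\end{proof}

\begin{coro}\label{levels}
Formula \eqref{Wiles} holds for some value of $QL_s(\alpha)$ in each of the following cases:
\begin{enumerate}
\item $\alpha$ is a universal norm and $s\ge n$;
\item $\alpha$ is arbitrary and $s\ge n+r+\ord_qe(\La/K_r)$.
\end{enumerate}
\end{coro}
\begin{proof}
The first case is immediate. For the second, suppose that $j_s\ge1$. Then $v([\pi^{s-n}]x)=\rho$ for some $x\in F(\mu_\La)$, which forces $v(x)=\rho/q^{s-n}$. So $(q-1)q^{s-n}$ divides $e(\La/K)=(q-1)q^{r-1}e(\La/K_r)$, and $s<n+r+\ord_qe(\La/K_r)$.
\end{proof}

\begin{remark}\normalfont
The bound in (2) cannot be lowered in general. Take $K=\Qp$, $d=1$, $a\ge1$ and $\La=K_r(w)$, where $f^{(a)}(w)=e_r\oplus e_1^p$. This field is totally ramified of degree $p^a$ over $K_r$. It does not contain $e_{r+1}$, because the equation $f(Y)=e_1^p$ defines an unramified extension of degree $p$. For $s=n+r+a-1$ the point $w$ shows that $j_s\ge1$. As $\La_{s+1}\ne\La_s$, there are elements $\alpha$ for which no value satisfies \eqref{Wiles}.
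\end{remark}

\subsection{A duality statement}
It remains to prove the following. For $d=1$ it is the usual duality of lattices. For $d>1$ an argument is needed, because $\mathfrak T$ need not be an $\mathcal O_\La$-module. We use the notation of Section \ref{series} with $\Ma=\La$, and write $\mu=\mu_\La$.

\begin{prop}\label{duality}
For every fractional ideal $I$ of $\La$ we have $(I\cap\mathfrak T)^\perp=I^\perp+\mathfrak T^\perp$.
\end{prop}

Call an $\F_q$-linear form on a subspace of $\kk$ \emph{representable} if it is $y\mapsto\langle by\rangle$ for some $b\in\kk$.

\begin{lemma}\label{extend}
Let $h:\kk\to\kk$ be zero, or $y\mapsto cy^{q^a}$, or $y\mapsto c\,\wp(c'y^{q^a})$, where $c,c'\in\kk^\times$ and $a\ge0$. Let $V'\subset\kk$ be a subspace containing $h(\kk)$ with finite index. If $\chi$ is a linear form on $V'$ and $\chi\circ h$ is representable, then $\chi$ is representable.
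\end{lemma}
\begin{proof}
Call a subspace \emph{closed} if it is an intersection of kernels of representable forms. Multiplication by an element of $\kk^\times$ preserves both notions. The lemma follows from three observations.

(a) If $V$ is closed and $V'/V$ is finite, then $V'$ is closed, and a form on $V'$ is representable as soon as its restriction to $V$ is. Indeed, the representable forms vanishing on $V$ separate the points of any finite subspace of $\kk/V$, and so give all forms on it.

(b) The subspaces $0$ and $\kk^{q^a}$ are closed, being defined by the vanishing of coefficients. The form $y^{q^a}\mapsto\langle by\rangle$ is represented by $b^{q^a}$.

(c) If $V$ is closed, then $\wp V$ is closed, and a form $\chi$ on $\wp V$ is representable as soon as $\chi\circ\wp$ is representable on $V$. By (a) we may assume that $\F_q\subset V$. We have $\langle b'\wp y\rangle=\langle y\,(U-1)b'\rangle$. If $\langle b\rangle=0$, then $b=(1-U)(b+Gb)$ by Lemma \ref{G}. So every representable form vanishing on $\F_q$ is the composite of $\wp$ with a representable form.

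This proves (c), provided that $\wp\kk$ is closed. To see that it is, let $y\notin\wp\kk$, and take $y',c$ as in Lemma \ref{AS}. If $c\ne0$, the form $\langle\ \rangle$ separates $y$ from $\wp\kk$. Otherwise $y'\ne0$. Choose a monomial $\mm$ with positive exponent outside $q\Z^{d-1}$ such that $\langle\mm y'\rangle\ne0$. Then $b=\sum_k\phi^k\mm$ satisfies $Ub=b$. So it represents a form that vanishes on $\wp\kk$ and takes the value $\langle\mm y'\rangle$ at $y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{duality}]
We first describe $l$ on the graded pieces. For $j\ge1$ let $a\ge0$ be least with $q^aj>e\rho$, and put $i(j)=q^aj-ae$. This is the minimum of $q^{a'}j-a'e$ over $a'\ge0$, so it increases strictly with $j$. From $l=\pi^{-a}l\circ f^{(a)}$ we see that $l(F(\mu^j))\subset\mu^{i(j)}$. The induced map $h_j:\kk\to\kk$ on the graded pieces is $y\mapsto c\,\wp(c'y^{q^{a-1}})$ if $a\ge1$ and $q^{a-1}j=e\rho$, and is $y\mapsto cy^{q^a}$ otherwise. Here we use $f(e_1Y)=e_1^q(Y^q-Y)$ again. In both cases $h_j$ has finite kernel.

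The inclusion $\supset$ in the proposition is clear. For the other we prove the following claim: if $\psi\in(\mu^{i+1}\cap\mathfrak T)^\perp$, there is $\psi'\in(\mu^{i+1})^\perp$ with $\psi-\psi'\in(\mu^i\cap\mathfrak T)^\perp$. Since $\mathfrak T\subset\mu^{i(1)}$, the proposition then follows by a finite descending induction that starts from $\mu^{i+1}=I$.

Let $V'$ be the image of $\mu^i\cap\mathfrak T$ in $\mu^i/\mu^{i+1}=\kk\varpi^i$. As $\pi(\mu^i\cap\mathfrak T)\subset\mu^{i+1}\cap\mathfrak T$, the rule $\chi(y)=\pi\T_{\La/K}(\psi y)\bmod\pi$ defines a linear form on $V'$. Let $j\ge1$ be least with $i(j)\ge i$. Put $h=h_j$ if $i(j)=i$, and $h=0$ otherwise. The kernels of $h_1,\dots,h_{j-1}$ are finite, so $F(\mu^j)$ has finite index in $\{x\in F(\mu):l(x)\in\mu^i\}$. Hence $V'/h(\kk)$ is finite.

For $b\in B$ the point $x=\Ea(bX^j)(\varpi)$ is congruent to $b\varpi^j$ modulo $\mu^{j+1}$, and
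\[
\pi\T_{\La/K}(\psi\,l(x))=\langle bb'\rangle,\qquad b'=\sum_{k\ge0}\pi^{1-k}U^k\Tr_{\La/\La_{(0)}}(\psi\varpi^{jq^k}).
\]
This lies in $C$ for all $b\in B$, so $b'\in B$. Thus $\chi\circ h$ is representable, and by Lemma \ref{extend} so is $\chi$.

Finally, for $b''\in B$ the element $\psi'=b''\varpi^{-i-1}/E'(\varpi)$ lies in $(\mu^{i+1})^\perp$. Euler's formula gives
\[
\pi\T_{\La/K}(\psi'\,b\varpi^i)=-\big\langle b''b\,\pi/E(0)\big\rangle\qquad(b\in B).
\]
As $\pi/E(0)$ is a unit, we can choose $b''$ so that this form reduces to $\chi$ on $V'$. Then $\psi-\psi'\in(\mu^i\cap\mathfrak T)^\perp$, as claimed.
\end{proof}

\end{document}
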